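\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{dichotomy}{Dichotomy}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\te}{\theta}
\newcommand{\T}{\Theta}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{A short proof of the characterization of Jacobians by one flex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbarello, Krichever and Marini showed that an indecomposable principally polarized abelian variety is a Jacobian exactly when its Kummer variety has a flex $\kappa(b)$ such that $a=2b$ is non-zero and the closure of the group generated by $a$ is irreducible. We give a short proof, in which the irreducibility assumption is not needed. It relies on the normality of the theta divisor and on Welters' criterion for a curve of flexes. Shiota's theorem is not used, and follows from the same argument.
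\end{abstract}

\maketitle

\section*{Introduction}

The KP equation
\begin{equation}\label{kp}
3u_{yy}=(4u_t-6uu_x-u_{xxx})_x
\end{equation}
expresses the compatibility of two linear equations, of which the first is
\begin{equation}\label{heat}
(\partial_x^2-\partial_y+u)\psi=0 .
\end{equation}
Krichever \cite{Kr77} solved (\ref{kp}) in terms of the theta function of any curve. Shiota \cite{Sh} proved Novikov's conjecture that no other indecomposable principally polarized abelian variety yields such a solution. Arbarello, Krichever and Marini \cite{AKM} found that (\ref{heat}) alone can be used to recognize Jacobians. We first describe the four forms of their condition.

Throughout, $(X,\T)$ is an indecomposable principally polarized complex abelian variety, $X=\C^g/\Lambda$, and $\te$ is its Riemann theta function. Thus $\T=\{\te=0\}$ is irreducible, and $\te(z+\omega)=e_\omega(z)\te(z)$ for $\omega\in\Lambda$, where $e_\omega$ is the exponential of an affine function. We represent points of $X$ by lifts to $\C^g$, and put $\te_a(z)=\te(z+a)$ and $\T_a=\{\te_a=0\}$. The following facts are standard \cite{BL}.
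\begin{enumerate}
\item[(F1)] $h^0(X,\cO(\T))=1$, and $D\mapsto D\te|_\T$ is an isomorphism from the space of constant vector fields onto $H^0(\T,\cO_\T(\T))$.
\item[(F2)] If $a\neq0$ in $X$, then $\T_a\neq\T$, and $\te_a$ spans $H^0(\T,\cO_\T(\T_a))$.
\item[(F3)] $\te(z+z')\te(z-z')=K(z)\cdot K(z')$, where the entries of the vector $K$ are a basis of the second order theta functions. They define the Kummer map $\kappa:X\to\mathbb P^{2^g-1}$.
\end{enumerate}

Let $U\ne0$ and $V$ be vectors in $\C^g$, let $D_1,D_2$ be the corresponding constant vector fields, and let $a\in X\setminus\{0\}$. Set
\[
u=2D_1^2\log\te,\qquad \cH=D_1^2-D_2+u .
\]
The first form of the condition is that, for some constants $A,B$ and all $z$, equation (\ref{heat}) is solved by
\begin{equation}\label{upsi}
u=u(xU+yV+z),\qquad \psi=e^{Ax+By}\,\frac{\te_a}{\te}(xU+yV+z).
\end{equation}
This means that $\cH+2AD_1+A^2-B$ annihilates $\te_a/\te$. After replacing $V$ by $V-2AU$, it becomes the equation $P=0$, where $c$ is a constant and
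\begin{equation}\label{P}
\begin{aligned}
P&=\te^2\,(\cH+c)(\te_a/\te)\\
&=D_1^2\te\cdot\te_a-2D_1\te\cdot D_1\te_a+\te\cdot D_1^2\te_a+D_2\te\cdot\te_a-\te\cdot D_2\te_a+c\,\te\,\te_a .
\end{aligned}
\end{equation}

Let $D_1\T$ be the scheme $\{\te=D_1\te=0\}$. The function $P$ is a section of $\cO(\T+\T_a)$, and $P|_\T=(D_1^2+D_2)\te\cdot\te_a-2D_1\te\cdot D_1\te_a$. So $P=0$ implies the Weil-type relations
\begin{equation}\label{weil}
\T\cap\T_a\subset D_1\T\cup D_1\T_a,\qquad\quad D_1\T\subset(D_1^2+D_2)\T\cup\T_a .
\end{equation}
These mean, respectively, that $D_1\te\cdot D_1\te_a$ vanishes on the scheme $\T\cap\T_a$, and that $(D_1^2+D_2)\te\cdot\te_a$ vanishes on the scheme $D_1\T$. Conversely, the first relation makes $P|_\T$ divisible by $\te_a$, and the second makes it divisible by $D_1\te$. In either case (F1) or (F2) gives $P|_\T=D\te\cdot\te_a$ for a constant vector field $D$. Once $D_2$ is replaced by $D_2-D$, the section $P$ vanishes on $\T$. It is then a constant multiple of $\te\,\te_a$, and is zero for a suitable $c$.

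Finally, let $Y\subset X$ be the length three subscheme given by $\e\mapsto2U\e-2V\e^2$ modulo $\e^3$. We call $\kappa(b)$ a \emph{flex} along $Y$ if $b+Y\subset\kappa^{-1}(l)$ for some line $l$. Equivalently,
\begin{equation}\label{flex}
K(b),\quad D_1K(b),\quad (D_1^2-D_2)K(b)\qquad\text{are linearly dependent.}
\end{equation}
By (F3), $\te(z+2b+z')\te(z-z')=K(z+b)\cdot K(b+z')$. Differentiating in $z'$ at $0$, we obtain for any constants $\alpha,\beta,\gamma$
\begin{equation}\label{riem}
\te^2\,(\alpha\cH+\beta D_1+\gamma)\frac{\te_{2b}}{\te}
=K(z+b)\cdot\big(\alpha(D_1^2-D_2)+\beta D_1+\gamma\big)K(b).
\end{equation}
So for $2b=a$, condition (\ref{flex}) says that $\te_a/\te$ is annihilated by a non-zero operator $\alpha\cH+\beta D_1+\gamma$. Here $\alpha\neq0$, because $D_1(\te_a/\te)$ has a double pole along $\T$. We are back to the first form of the condition.

Write $\langle a\rangle$ for the closure of the subgroup generated by $a$.

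\begin{theorem}\label{main}
An indecomposable principally polarized abelian variety $(X,\T)$ is a Jacobian if and only if there are $U\neq0$, $V$ in $\C^g$ and $a\in X\setminus\{0\}$ satisfying one of the following conditions, which are equivalent up to the choice of $V$.
\begin{enumerate}
\item[(a)] The functions (\ref{upsi}) solve (\ref{heat}), for some $A,B$.
\item[(b)] The expression (\ref{P}) vanishes, for some $c$.
\item[(c)] One of the two relations (\ref{weil}) holds.
\item[(d)] $\kappa(b)$ is a flex along $Y$, for some $b$ with $2b=a$.
\end{enumerate}
On a Jacobian one can take $\langle a\rangle=X$. In particular, the statement remains true if $\langle a\rangle$ is required to be irreducible.
\end{theorem}

The equivalences were checked above, and necessity is classical. Embed a curve $C$ in $J(C)$ by an Abel--Jacobi map, and let $Y$ be its second order germ at the origin. By the confluent form of Fay's trisecant identity \cite{Fay,We}, $\kappa(b)$ is a flex along $Y$ whenever $2b\in C$. Since $C$ generates $J(C)$, it lies in none of the countably many proper closed subgroups. Hence $\langle a\rangle=J(C)$ for very general $a\in C$.

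For sufficiency we quote two published results.

\smallskip
\noindent\textbf{Normality} (Ein--Lazarsfeld \cite[Theorem 1]{EL}). \emph{An irreducible theta divisor is normal.}

\smallskip
\noindent\textbf{Welters' criterion} (\cite{We}, building on Gunning \cite{Gu}). \emph{Let $(X,\T)$ be indecomposable and let $Y$ be as above. If the algebraic set of points $b\in X$ satisfying (\ref{flex}) has positive dimension, then $(X,\T)$ is a Jacobian.}

\smallskip
The task is therefore to pass from one flex to a curve of flexes. The known obstacle is that $D_1\T$ might have components invariant under $D_1$. Marini \cite{Ma97} proved the theorem when $D_1\T$ contains no $D_1$-invariant line. The theorem of \cite{AKM} is the case where $\langle a\rangle$ is irreducible. It is proved by a formal factorization of $\te$ near an invariant component, followed by an appeal to Shiota's theorem. Krichever \cite{Kr06} removed the assumption on $\langle a\rangle$, using quasi-periodic wave functions, commuting differential operators and their spectral curves, and later proved the whole trisecant conjecture \cite{Kr10}. Arbarello, Codogni and Pareschi \cite{ACP} proposed an algebro-geometric route, which requires codimension two base loci of ample line bundles to be generically reduced. That statement was recently proved by Huang--Jiang \cite{HJ} and Meng--Popa \cite{MP}, by means of generic vanishing and a classification theorem of Chen \cite{Ch}.

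So the statement of Theorem \ref{main} is known, and only the proof is offered as new. We neither exclude invariant components nor show that they are reduced. We show only that $D_2\te$ vanishes along such a component at least to the same order as $D_1\te$ (Lemma \ref{key}). This follows by rescaling the variable $y$. The inequality then passes automatically to all the higher flows, because the equations are quadratic in $\te$. To our knowledge this treatment is new.

The rest is borrowed. The order-by-order construction of a formal curve of flexes is the method of Arbarello and De Concini \cite{AD84,AD87}. The equation of motion (\ref{cm}) comes from \cite{AKM}, and Lemma \ref{residue}(ii) is a variant of \cite[Lemma 2.2]{Kr06}. The Dichotomy below is modelled on those of \cite{AD87,Ma97,AKM}. The ideas of expanding $\te$ along the abelian subvariety generated by $U$, and of following an invariant component under the successive flows, go back to \cite{Sh}; see also \cite{Ma98,AKM}.

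\section{Moving zeros and $D_1$-invariant components}

From now on $g\geq2$, the case $g=1$ being trivial. Take $z_0\in\T$ with $D_1\te(z_0)\neq0$, and restrict all functions to the points $z_0+xU+yV$, so that $D_1=\partial_x$ and $D_2=\partial_y$. Near $x=y=0$ the function $\te$ has a simple zero $x=\eta(y)$, and
\[
u=-\frac2{(x-\eta)^2}+v+w\,(x-\eta)+\dots
\]
By Taylor's formula, $w$ is a universal polynomial in the ratios $D_1^j\te/D_1\te$, $j=2,3,4$, evaluated at the zero. We may thus regard $w$ as a meromorphic function on $\T$. Dots will denote derivatives in $y$, and $\res$ the residue at $x=\eta$. Consider the equation of motion
\begin{equation}\label{cm}
\ddot\eta=-2w\qquad\text{for every such }z_0 .
\end{equation}

Given $\zeta(\e)\in\e\,\C^g[[\e]]$ and $c(\e)\in\C[[\e]]$, we define power series in $\e$ by
\begin{equation}\label{E}
\xi=\frac{\te(z+\zeta(\e))}{\te(z)},\qquad E=2D_1\xi+\e\,(\cH+c(\e))\,\xi .
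\end{equation}
The coefficients of $\xi$ have at most simple poles along $\T$. By (\ref{P}), those of $E$ have at most double poles.

\begin{Lemma}\label{residue}
\textup{(i)} Condition \textup{(b)} implies (\ref{cm}).

\textup{(ii)} Assume (\ref{cm}). If $E=\e^nE_n+O(\e^{n+1})$, then $\res E_n=0$ for every $z_0$.
\end{Lemma}

\begin{proof}
Let $f=\alpha/(x-\eta)+\beta+\gamma(x-\eta)+\dots$ have coefficients depending on $y$. Let $c$ be independent of $x$ and $y$, and put $\bar v=v+c$. Then
\[
(\cH+c)f=-\frac{2\beta+\dot\eta\alpha}{(x-\eta)^2}+\frac{\bar v\alpha-\dot\alpha-2\gamma}{x-\eta}
+(\bar v\beta+w\alpha-\dot\beta+\dot\eta\gamma)+\dots
\]
For a series $G=\sum_{j\geq-2}G_j(y)(x-\eta)^j$ set
\[
\ell(G)=\dot G_{-2}-\bar v\,G_{-2}-\dot\eta\,G_{-1}-2G_0 .
\]
Substitution gives the two identities
\begin{equation}\label{two}
\ell\big((\cH+c)f\big)=-(\ddot\eta+2w)\,\alpha,\qquad\quad
\ell(\partial_xf)=\res\,(\cH+c)f .
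\end{equation}

For (i), apply the first identity to $f=\te_a/\te$. By (F2), $\alpha\neq0$ for general $z_0$. So (\ref{cm}) holds for general $z_0$, and by continuity for all $z_0$.

For (ii), apply both identities to $f=\xi$. The first gives $\ell(E)=2\ell(\partial_x\xi)$. Since $\partial_x\xi$ has no residue, the second gives
\[
\res E=\e\,\res\,(\cH+c)\xi=\e\,\ell(\partial_x\xi)=\tfrac\e2\,\ell(E)=O(\e^{n+1}).\qedhere
\]
\end{proof}

By (F1), $D_1\T$ is a divisor in $\T$. Let $W$ be one of its irreducible components, with the reduced structure, and let $p$ be a general point of $W$. By normality $\T$ is smooth at $p$, so the ideal of $W$ in the analytic local ring $\cO_{X,p}$ has the form $(\te,h)$. Write $\nu(f)$ for the order of $f|_\T$ along $W$, and put
\[
m=\nu(D_1\te),\qquad I=(\te,D_1\te)=(\te,h^m)=\{f\in\cO_{X,p}:\ \nu(f)\geq m\}.
\]
We call $W$ \emph{invariant} if $D_1$ is tangent to it, that is, if $\nu(D_1h)>0$.

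\begin{dichotomy}
Let $R$ be a holomorphic function on $\C^g$ such that $\res(R/\te^2)=0$ for every $z_0$. Then $\nu(R)\geq m$, or $W$ is invariant.
\end{dichotomy}

\begin{proof}
The residue equals $(D_1R\cdot D_1\te-R\cdot D_1^2\te)/(D_1\te)^3$. Suppose that $\nu(R)<m$. Then $R|_\T\not\equiv0$, and on $\T$ we have
\begin{equation}\label{logder}
D_1R/R=D_1^2\te/D_1\te .
\end{equation}
Any $f$ with $\nu(f)=j\leq m$ can be written as $\alpha h^j+\beta\te$ with $\nu(\alpha)=0$. On $\T$ this gives
\[
\frac{D_1f}{f}=j\,\frac{D_1h}{h}+\frac{D_1\alpha}{\alpha}+\beta\,\frac{D_1\te}{f},
\]
and the last two terms have no pole along $W$. Taking $f=R$ and $f=D_1\te$, we see from (\ref{logder}) that $(m-\nu(R))\,D_1h/h$ has no pole along $W$. Hence $\nu(D_1h)>0$.
\end{proof}

\begin{Lemma}\label{stable}
Let $W$ be invariant, and let $D$ be a constant vector field with $\nu(D\te)\geq m$, for instance $D=D_1$. Then $DI\subset I$.
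\end{Lemma}

\begin{proof}
Since $D_1h\in(\te,h)$, both $D_1\te$ and $D_1(h^m)$ lie in $I$. Thus $D_1I\subset I$. If $D\te\in I$, it follows that $D(D_1\te)=D_1(D\te)\in I$. So $D$ maps the generators $\te$ and $D_1\te$ into $I$.
\end{proof}

\section{Proof of the Theorem}

The essential point is that the velocity $\dot\eta=-D_2\te/D_1\te$ has no pole along an invariant component.

\begin{Lemma}\label{key}
Assume (\ref{cm}). If $W$ is invariant, then $\nu(D_2\te)\geq m$.
\end{Lemma}

We first deduce the theorem, and prove the lemma at the end of the section.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (b), so that (\ref{cm}) holds by Lemma \ref{residue}(i). We construct
\[
\zeta(\e)=Z_1\e+Z_2\e^2+\dots,\qquad c(\e)=c_0+c_1\e+\dots
\]
for which the series $E$ of (\ref{E}) vanishes. Let $n\geq1$, and suppose that we have found $\zeta=\sum_{1\leq j<n}Z_j\e^j$ and $c=\sum_{j<n-1}c_j\e^j$ such that
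\begin{enumerate}
\item[(1)] $E=\e^nE_n+O(\e^{n+1})$;
\item[(2)] for every invariant $W$, the vector fields $\partial_{Z_j}$ with $j<n$ preserve $I$.
\end{enumerate}
For $n=1$ this holds with $\zeta=0$, $c=0$ and $E=\e u$.

Translation by a period multiplies $\xi$, and hence $E$, by a series $1+O(\e)$ independent of $z$. So $E_n$ is periodic, and $R=\te^2E_n$ is a section of $\cO(2\T)$. We estimate its order along each component $W$ of $D_1\T$.

If $W$ is not invariant, then $\nu(R)\geq m$ by Lemma \ref{residue}(ii) and the Dichotomy.

If $W$ is invariant, then $D_1$, $D_2$ and the $\partial_{Z_j}$ all preserve $I$, by Lemmas \ref{stable} and \ref{key} and by (2). Now (\ref{P}) and Taylor's formula show that $R$ is a linear combination of products $M\te\cdot M'\te$, where $M$ and $M'$ are monomials in these vector fields. Since $\te\in I$, we get $R\in I^2$. Thus $\nu(R)\geq2m$.

It follows that $R/D_1\te$ has no pole along any divisor of $\T$. By normality it is a regular section of $\cO_\T(\T)$. By (F1) there is a constant vector field $D=\partial_{Z_n}$ with
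\[
R=2\,D_1\te\cdot D\te\qquad\text{on }\T .
\]
Along an invariant $W$ we have $\nu(D\te)=\nu(R)-m\geq m$, so $D$ preserves $I$ by Lemma \ref{stable}. Moreover, the periodic function
\[
E_n+2D_1\Big(\frac{D\te}{\te}\Big)=\frac{R-2D_1\te\cdot D\te+2\te\cdot D_1D\te}{\te^2}
\]
has at most a simple pole along $\T$. By (F1) it is a constant, which we call $-c_{n-1}$. Adding $Z_n\e^n$ to $\zeta$ and $c_{n-1}\e^{n-1}$ to $c$ changes $E$ by
\[
\e^n\big(2D_1(D\te/\te)+c_{n-1}\big)+O(\e^{n+1}).
\]
This gives (1) and (2) for $n+1$, and completes the induction. At the first step $R|_\T=-2(D_1\te)^2$, so $Z_1=-U\neq0$.

In the limit $E=0$. Put $b(\e)=\zeta(\e)/2$. By (\ref{riem}) and the linear independence of the entries of $K$,
\begin{equation}\label{curve}
\big(2D_1+\e\,(D_1^2-D_2+c(\e))\big)K\,(b(\e))=0 .
\end{equation}
The $3\times3$ minors that define the locus (\ref{flex}) therefore vanish on the non-constant formal arc $b(\e)$. So this locus has positive dimension at the origin, and $(X,\T)$ is a Jacobian by Welters' criterion.
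\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $\nu(D_2\te)<m$. Then $q=-D_1\te/D_2\te$ is a holomorphic function on $\T$ near $p$, vanishing exactly on $W$. The function $w$ is also holomorphic on $\T$ near $p$, because all the $D_1^j\te$ lie in $I$ by Lemma \ref{stable}. We show that the trajectories of the zeros become straight lines after rescaling, and that this is impossible.

\emph{The trajectories.} Work in $\C^g$. Choose a small holomorphic disc $z(\lambda)$ in $\T$, transverse to $W$ at $z(0)=p$, and put $q_0(\lambda)=q(z(\lambda))$. The vector field $D_1+qD_2$ is holomorphic and tangent to $\T$ near $p$. Its integral curve through $z(\lambda)$ has the form
\[
x\longmapsto z(\lambda)+xU+y(\lambda,x)V,\qquad y(\lambda,0)=0,\quad y_x(\lambda,0)=q_0(\lambda),
\]
with $y$ holomorphic near $(0,0)$. For $\lambda\neq0$, the function $y(\lambda,\cdot)$ is the local inverse of the function $\eta$ attached to $z_0=z(\lambda)$. So (\ref{cm}) becomes $y_{xx}=2w\,y_x^3$, with $w$ evaluated along the curve. By analytic continuation this holds for all small $(\lambda,x)$. Hence
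\[
y_x=q_0(\lambda)\,\exp\int_0^x2w\,y_x^2\,dx .
\]
Since $q_0(0)=0$, we have $y_x(0,x)=0$, so the exponential equals $1$ at $\lambda=0$. Therefore
\begin{equation}\label{straight}
y(\lambda,x)=q_0(\lambda)\,\tilde y(\lambda,x),\qquad\text{with }\tilde y\text{ holomorphic and }\ \tilde y(0,x)=x .
\end{equation}

\emph{The rescaled theta function.} Let $S=T/(T\cap\Lambda)$ be the Zariski closure of the image of $\C U$ in $X$. It is an abelian subvariety, with tangent space $T\subset\C^g$. For $s\in T$ and $r\in\C$ consider
\[
F(\lambda,s,r)=\te\big(z(\lambda)+s+q_0(\lambda)\,rV\big).
\]
This function is not identically zero, since $D_1\te(z(\lambda))\neq0$ for $\lambda\neq0$. So we can write
\[
F=\lambda^kF_k(s,r)+O(\lambda^{k+1}),\qquad F_k\not\equiv0 .
\]
As $q_0(0)=0$, the coefficient $F_k$ is a polynomial in $r$ of degree at most $k$. For $\omega\in T\cap\Lambda$, the lowest order term of the quasi-periodicity relation for $\te$ reads
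\[
F_k(s+\omega,r)=e_\omega(p+s)\,F_k(s,r).
\]
The coefficients of this polynomial are thus sections of one line bundle on $S$. Consequently $\{F_k=0\}$ is a proper \emph{algebraic} subset of $S\times\C$.

\emph{The contradiction.} By (\ref{straight}) we have $F(\lambda,xU,\tilde y(\lambda,x))=0$. Dividing by $\lambda^k$ and setting $\lambda=0$, we find $F_k(xU,x)=0$ for small $x$, and hence for all $x$. So $\{F_k=0\}$ contains the Zariski closure $G$ of the subgroup $\{(xU,x):x\in\C\}$ of $S\times\C$. This closure is an algebraic subgroup that maps onto both factors. The kernel of $G\to S$ is an algebraic subgroup of $\C$, so it is $0$ or $\C$. It cannot be $0$, for then $G\cong S$ would be compact and would map onto $\C$. Hence $G=S\times\C$, which contradicts $F_k\not\equiv0$.
\end{proof}

\section{Final remarks}

The point $a$ entered the proof only through Lemma \ref{residue}(i). We have therefore also reproved the stronger theorem of Krichever \cite[Theorem 1.2]{Kr06}: \emph{if (\ref{cm}) holds for some $U\neq0$ and $V$, then $(X,\T)$ is a Jacobian.}

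Shiota's theorem follows at once. Let $\phi=\log\te(xU+yV+tZ+z)$ with $U\neq0$, and suppose that $u=2\phi_{xx}+c$ solves (\ref{kp}) for every $z$. Then the second $x$-derivative of
\[
6\phi_{yy}-8\phi_{xt}+3u^2+u_{xx}
\]
vanishes, so this expression has no pole at $x=\eta$. Its residue there is $-6\ddot\eta-12w$, and (\ref{cm}) follows. Thus the flex equation and the KP equation lead, by the same argument, to the identity $E=0$, which is a generating form of the KP hierarchy for $\te$ (compare \cite[\S3]{AKM}).

\end{document}
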